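# Compact groups and weakly complete Hopf algebras: a proof by interpolation on two cosets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dahmen and Hofmann proved that the category of compact groups is equivalent to the category of weakly complete real Hopf algebras whose grouplike elements form a compact group with dense span. We derive both halves of this equivalence from one short interpolation lemma, applied once to a single coset and once to a pair of cosets. The proof does not use Tannaka's theorem, irreducible representations, complete reducibility or orthogonality relations.

## 1. Introduction

### 1.1. Definitions

Vector spaces are real, compact groups are Hausdorff, and algebras are associative and unital. Subalgebras and algebra morphisms respect the unit.

A topological vector space $W$ is *weakly complete* if it is isomorphic to a power $\mathbb R^J$. We write $W'$ for its continuous dual. We take the linear algebra of these spaces as known [HM, Appendix 7]:

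- Products and closed subspaces of weakly complete spaces are weakly complete.
- The tensor product $\mathbb R^I\otimes\mathbb R^J=\mathbb R^{I\times J}$ is universal for continuous bilinear maps into weakly complete spaces.
- The functor $W\mapsto W'$ is a duality with abstract vector spaces, and it respects tensor products.

A *weakly complete algebra* is an algebra on such a space with jointly continuous multiplication. A *weakly complete Hopf algebra* $A$ has in addition continuous algebra morphisms $\Delta\colon A\to A\otimes A$ and $k\colon A\to\mathbb R$, and a continuous antipode $\sigma$, subject to the usual axioms. All morphisms of these objects are continuous.

The set of *grouplike* elements is
$$\Gamma(A)=\{x\in A:\ \Delta x=x\otimes x,\ k(x)=1\}.$$
For such $x$ the antipode axiom reads $\sigma(x)=x^{-1}$. Since $\Delta$ and $k$ are multiplicative, $\Gamma(A)$ is a topological group. We call $A$ *compactlike* if $\Gamma(A)$ is compact and spans a dense subspace of $A$. Cocommutativity, which is part of the definition in [DH], is then automatic.

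A *homomorphism* from a topological group $G$ to a weakly complete algebra is a continuous multiplicative map that sends $1$ to $1$. A homomorphism $\iota\colon G\to A$ is *universal* if every homomorphism from $G$ to a weakly complete algebra $B$ equals $F\circ\iota$ for a unique algebra morphism $F\colon A\to B$. The *group algebra* of $G$ is, by definition, a universal homomorphism $\eta_G\colon G\to\mathbb R[G]$. It is unique up to a unique isomorphism. We construct it, with its Hopf structure, in Section 3.

### 1.2. The theorem

**Theorem** (Dahmen–Hofmann [DH, Theorems 8.7, 8.12, 8.14]).

**(a)** *For every compact group $G$, the map $\eta_G\colon G\to\Gamma(\mathbb R[G])$ is an isomorphism of topological groups.*

**(b)** *For every compactlike Hopf algebra $A$, the morphism $\varepsilon_A\colon\mathbb R[\Gamma(A)]\to A$ induced by the inclusion $\Gamma(A)\subseteq A$ is an isomorphism of weakly complete Hopf algebras.*

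**(c)** *The functors $\mathbb R[-]$ and $\Gamma$ form an equivalence between compact groups and compactlike Hopf algebras.*

Parts (a) and (b) are Main Theorems A and C of [DH]. Their Main Theorem B, on the Lie algebra, and their form of Tannaka duality are proved in Section 5.

### 1.3. Previous proofs

Dahmen and Hofmann obtain $\mathbb R[G]$ from the adjoint functor theorem and identify its dual with the algebra of representative functions. For (a) they quote Tannaka's theorem, and remark that a direct proof "would be difficult to come by". For (b) they use the Stone–Weierstrass theorem and the isotypic decomposition of $L^2(G)$. The theory also appears in the book [HM] and is developed further in [HK].

In dual form the theorem belongs to the classical duality of Tannaka [Ta] and Krein [Kr]. Simplified accounts include [Yo], [Ch], [Ho], [BtD], [JS] and [Ca]. The standard short proof (see [BtD, III.7] or [JS, §1]) has three steps.

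1. Invariant inner products and Tychonoff's theorem show that the reconstructed group $\Gamma$ is compact.
2. A translation-invariant, point-separating algebra of real representative functions contains all of them. This uses Stone–Weierstrass, decomposition into irreducibles and Schur orthogonality, and it is also the usual proof of (b).
3. One compares continuous functions, or their Haar integrals, on $G$ and on $\Gamma$ to conclude that $G=\Gamma$.

There is a known shortcut to $G=\Gamma$. To show that compact linear groups are algebraic, one separates two orbits by a polynomial and averages it; see Onishchik and Vinberg [OV, Chapter 3, §4]. The simplest route to the whole theorem that I can assemble from the literature uses this shortcut for (a) and step 2 for (b).

### 1.4. What is new

The theorem is not new; the contribution is its proof. We apply the averaging argument to vector-valued maps on finitely many cosets. There the equivariant maps form a finite-dimensional space, so approximation becomes exact interpolation. One coset gives (b), and two cosets give the surjectivity in (a).

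Steps 1–3 therefore all disappear. Compared with the simplest route above, the averaging argument keeps essentially the same length but now proves both halves. Step 2 and the representation theory behind it are no longer needed. The proof takes place inside $A$, without identifying its dual and without complexification.

The ingredients are classical. Besides the argument in [OV], equivariant approximation by averaging is standard (see for example [Ya]). Applying a finite-rank projection to a dense subspace is familiar from Harish-Chandra's theory of $K$-finite vectors. To my knowledge, they have not been combined in this way to prove the equivalence.

The analytic tools in the main argument are Haar measure and the real Stone–Weierstrass theorem. The injectivity of $\eta_G$ is equivalent to the statement that finite-dimensional representations separate the points of $G$, so no proof can avoid that fact. Its classical proof is included in the Appendix.

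## 2. The interpolation lemma

On a compact group $K$, let $dg$ denote the Haar probability measure, which is invariant on both sides. Let $Y$ be a topological space, $V$ a finite-dimensional vector space, and $F\colon K\times Y\to V$ a continuous map. Then $y\mapsto\int_KF(g,y)\,dg$ is continuous, because $K$ is compact.

**Lemma 1 (interpolation).** *Let $A$ be a weakly complete Hopf algebra and $K\subseteq\Gamma(A)$ a compact subgroup. Let $X=Kx_1\cup\dots\cup Kx_m$ with $x_i\in\Gamma(A)$, and let $\pi\colon K\to\mathrm{GL}(V)$ be a continuous finite-dimensional representation. Then every continuous map $\varphi\colon X\to V$ that satisfies*
$$\varphi(gx)=\pi(g)\varphi(x)\qquad(g\in K,\ x\in X)$$
*extends to a continuous linear map $A\to V$.*

*Proof.* Give $C(X,V)$ the supremum norm. Let $E\subseteq C(X,V)$ be the space of maps $\varphi$ as in the statement. It is finite-dimensional, since $\varphi$ is determined by $\varphi(x_1),\dots,\varphi(x_m)$. Let $D\subseteq C(X,V)$ be the space of restrictions of continuous linear maps $A\to V$. We must show that $E\subseteq D$.

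*Approximate.* The restrictions to $X$ of the functionals in $A'$ separate points and include the constant $k|_X=1$. They form an algebra, because
$$\lambda(x)\mu(x)=(\lambda\otimes\mu)(\Delta x)\qquad(\lambda,\mu\in A',\ x\in X).$$
By Stone–Weierstrass they are dense in $C(X,\mathbb R)$. Taking coordinates in $V$, we see that $D$ is dense in $C(X,V)$.

*Average.* Define a bounded operator $P$ on $C(X,V)$ by
$$(P\psi)(x)=\int_K\pi(g)^{-1}\psi(gx)\,dg .$$
It fixes $E$ pointwise. For $h\in K$, the substitution $g\mapsto gh^{-1}$ gives $(P\psi)(hx)=\pi(h)(P\psi)(x)$. So the range of $P$ is $E$. If $\psi$ is a continuous linear map on $A$, then the same integral, taken for all $x\in A$, is again a continuous linear map. So $P(D)\subseteq D$.

The subspace $P(D)\subseteq E$ is finite-dimensional and hence closed. Therefore
$$E=P(\overline D)\subseteq\overline{P(D)}=P(D)\subseteq D.\qquad\blacksquare$$

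**Corollary 2.** *Let $A$ be a weakly complete Hopf algebra and $K\subseteq\Gamma(A)$ a compact subgroup.*

**(i)** *Every homomorphism $\rho\colon K\to M_n(\mathbb R)$ extends to a continuous linear map $A\to M_n(\mathbb R)$.*

**(ii)** *Every grouplike element in the closed linear span of $K$ lies in $K$.*

*Proof.* (i) In Lemma 1 take $X=K$, $V=M_n(\mathbb R)$, $\pi(g)v=\rho(g)v$ and $\varphi=\rho$.

(ii) Let $x\in\Gamma(A)\setminus K$. Then $K$ and $Kx$ are disjoint compact sets. Take $X=K\cup Kx$ and the trivial representation on $V=\mathbb R$. Let $\varphi$ be $0$ on $K$ and $1$ on $Kx$. Lemma 1 gives a continuous functional that vanishes on $K$ but not at $x$. So $x$ is not in the closed span of $K$. $\blacksquare$

## 3. The group algebra

This section constructs the objects in the theorem. Its arguments are routine and do not use compactness. The first lemma is known: in [DH] it is obtained by dualizing the fundamental theorem of coalgebras. We prove it directly.

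**Lemma 3.** *Every weakly complete algebra $B$ is isomorphic to a closed subalgebra of a product of matrix algebras $M_n(\mathbb R)$.*

*Proof.* Identify $B$ with $\mathbb R^J$ as a topological vector space, and let $\lambda$ be a coordinate functional. Choose a neighbourhood $U$ of $0$ with $|\lambda(abc)|\le1$ for all $a,b,c\in U$. It contains a linear subspace $N$ of finite codimension. Scaling $b\in N$ gives $\lambda(UNU)=0$, and then scaling $a$ and $c$ gives $\lambda(BNB)=0$. Hence
$$I_\lambda=\{b\in B:\lambda(BbB)=0\}$$
is a closed two-sided ideal with $N\subseteq I_\lambda\subseteq\ker\lambda$.

The algebra $B/I_\lambda$ is finite-dimensional, so it embeds in a matrix algebra by left multiplication. The morphism $B\to\prod_\lambda B/I_\lambda$ is a topological embedding, since every coordinate of $B$ factors continuously through it. Its image is complete and therefore closed. $\blacksquare$

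**Lemma 4.** *Let $\iota\colon G\to A$ be a homomorphism into a weakly complete algebra such that $\iota(G)$ has dense span. Suppose that every homomorphism $G\to M_n(\mathbb R)$, for every $n$, has the form $L\circ\iota$ with $L$ continuous and linear. Then $\iota$ is universal.*

*Proof.* Let $f\colon G\to B$ be a homomorphism. By Lemma 3 we may regard $B$ as a closed subalgebra of a product $M$ of matrix algebras. Applying the hypothesis in each factor gives a continuous linear map $F\colon A\to M$ with $F\circ\iota=f$. In particular $F(1)=1$.

The relations $F(a)\in B$ and $F(ab)=F(a)F(b)$ hold for $a,b\in\iota(G)$. By linearity and continuity they hold for all $a,b\in A$. Density of the span also gives uniqueness. $\blacksquare$

**Construction of $\mathbb R[G]$.** Let $\rho$ range over the set of all homomorphisms $\rho\colon G\to M_{n_\rho}(\mathbb R)$ with $n_\rho\ge1$. Put
$$\eta_G(g)=(\rho(g))_\rho,\qquad \mathbb R[G]=\overline{\operatorname{span}}\ \eta_G(G)\ \subseteq\ \prod_\rho M_{n_\rho}(\mathbb R).$$
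This is a closed subalgebra, so it is a weakly complete algebra. The coordinate projections satisfy the hypothesis of Lemma 4, so $\eta_G$ is universal.

By universality, the three homomorphisms
$$g\mapsto\eta_G(g)\otimes\eta_G(g),\qquad g\mapsto1,\qquad g\mapsto\eta_G(g^{-1})$$
induce algebra morphisms $\Delta$, $k$, $\sigma$ from $\mathbb R[G]$ to $\mathbb R[G]\otimes\mathbb R[G]$, $\mathbb R$ and $\mathbb R[G]^{\mathrm{op}}$ respectively. Each remaining Hopf axiom equates two continuous linear maps on $\mathbb R[G]$. Each holds on $\eta_G(G)$ by the displayed formulas, and hence everywhere. Thus $\mathbb R[G]$ is a Hopf algebra with $\eta_G(G)\subseteq\Gamma(\mathbb R[G])$. By density, this is the only Hopf structure on the algebra $\mathbb R[G]$ with that property, so it is the one in [DH].

The same density argument gives the following fact.

> $(*)$ Let $F\colon A\to B$ be an algebra morphism between weakly complete Hopf algebras. If $S\subseteq\Gamma(A)$ has dense span and $F(S)\subseteq\Gamma(B)$, then $F$ is a Hopf morphism.

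Indeed, the identities $\Delta F=(F\otimes F)\Delta$, $kF=k$ and $\sigma F=F\sigma$ hold on $S$.

In particular, a continuous group morphism $f\colon G\to H$ induces a unique Hopf morphism $\mathbb R[f]$ with $\mathbb R[f]\circ\eta_G=\eta_H\circ f$. This makes $\mathbb R[-]$ a functor.

## 4. Proof of the theorem

**(a)** The compact subgroup $\eta_G(G)$ of $\Gamma(\mathbb R[G])$ has dense span in $\mathbb R[G]$. By Corollary 2(ii) it is all of $\Gamma(\mathbb R[G])$. The map $\eta_G$ is injective because finite-dimensional representations separate points (Appendix). A continuous bijection from a compact space onto a Hausdorff space is a homeomorphism.

**(b)** Put $K=\Gamma(A)$. By Corollary 2(i) and Lemma 4, the inclusion $K\to A$ is universal. So is $\eta_K\colon K\to\mathbb R[K]$. The comparison morphism $\varepsilon_A$ is therefore an isomorphism of weakly complete algebras. By $(*)$, it and its inverse are Hopf morphisms.

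**(c)** By (a), $\mathbb R[G]$ is compactlike when $G$ is compact. Hopf morphisms preserve grouplike elements, so $\Gamma$ is a functor from compactlike Hopf algebras to compact groups. The isomorphisms $\eta_G$ are natural by the definition of $\mathbb R[f]$. The isomorphisms $\varepsilon_A$ are natural too: for a morphism $F\colon A\to B$, the maps $F\circ\varepsilon_A$ and $\varepsilon_B\circ\mathbb R[\Gamma(F)]$ agree on the image of $\Gamma(A)$, and hence everywhere. $\blacksquare$

**Remarks.**

1. The proof of (b) shows more. For any weakly complete Hopf algebra $A$ and any compact subgroup $K\subseteq\Gamma(A)$, the closed span of $K$ is isomorphic to $\mathbb R[K]$. Taking $A=\mathbb R[H]$ recovers the real case of the theorem in [HK, §3] that $\mathbb R[K]$ embeds in $\mathbb R[H]$ when $K$ is a closed subgroup of a compact group $H$.
2. Real scalars are essential in the Stone–Weierstrass step. Over $\mathbb C$, part (a) already fails for the circle group [HK].

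## 5. The Lie algebra and the dual form

Nothing in this section is needed for the equivalence. It proves the two companion statements of [DH].

The Lie algebra $\mathfrak L(G)$ of a compact group $G$ is the space of continuous one-parameter subgroups $u\colon\mathbb R\to G$, with the compact-open topology. Its exponential map is $\exp_G u=u(1)$. Its operations are given by $(ru)(t)=u(rt)$ and
$$(u+v)(t)=\lim_{n}\big(u(\tfrac tn)v(\tfrac tn)\big)^n,\qquad [u,v](t^2)=\lim_n\big(u(\tfrac tn)v(\tfrac tn)u(-\tfrac tn)v(-\tfrac tn)\big)^{n^2}.$$
The *primitive* elements of a weakly complete Hopf algebra $A$ form the closed Lie subalgebra
$$\Pi(A)=\{a\in A:\Delta a=a\otimes1+1\otimes a\}$$
under the commutator bracket.

**Corollary 5** ([DH, Theorem 8.9]). *Let $G$ be a compact group, identified with $\Gamma(\mathbb R[G])$. Then $a\mapsto(t\mapsto e^{ta})$ is an isomorphism of topological Lie algebras $\Pi(\mathbb R[G])\to\mathfrak L(G)$. Under this isomorphism, $\exp_G$ is the restriction of the exponential function of $\mathbb R[G]$.*

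*Proof.* We use the elementary theory of the matrix exponential. The map $a\mapsto(t\mapsto e^{ta})$ is a homeomorphism from $M_n(\mathbb R)$ onto the space of continuous one-parameter subgroups of $\mathrm{GL}_n(\mathbb R)$. By the Lie product and commutator formulas, it takes $ra$, $a+b$ and $ab-ba$ to the operations above.

These statements pass coordinatewise to products of matrix algebras. They then pass to any closed subalgebra $A$ of such a product, because $a\in A$ if and only if $e^{ta}\in A$ for all $t$. For one direction sum the series, and for the other differentiate at $t=0$. By Lemma 3 they hold in every weakly complete algebra.

For $a\in\mathbb R[G]$ we have
$$\Delta(e^{ta})=e^{t\Delta a},\qquad e^{ta}\otimes e^{ta}=e^{t(a\otimes1+1\otimes a)}.$$
These agree for all $t$ exactly when $a$ is primitive. The condition $k(e^{ta})=1$ is then automatic, since $\Delta x=x\otimes x$ implies $k(x)x=x$. So the primitive elements correspond exactly to the one-parameter subgroups of $\Gamma(\mathbb R[G])=G$. Setting $t=1$ gives the last claim. $\blacksquare$

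Let $\mathcal R(G,\mathbb R)$ be the space of *representative functions*, that is, continuous functions on $G$ whose right translates span a finite-dimensional space. We use the following observation here and in the Appendix.

> $(**)$ A finite-dimensional subspace $V\subseteq C(G,\mathbb R)$ that is stable under the right translations $(R_gu)(x)=u(xg)$ is a continuous representation of $G$.

This holds because the point evaluations span the dual of $V$ and each function $g\mapsto u(xg)$ is continuous.

**Corollary 6** (Tannaka duality, [DH, Corollary 8.15]). *The functor $G\mapsto\mathcal R(G,\mathbb R)$ is a duality between compact groups and the full category of real Hopf algebras of this form.*

*Proof.* By $(**)$ and the identity $u(g)=(R_gu)(1)$, every representative function is a matrix coefficient. Conversely, the translates of a matrix coefficient of $\rho$ lie in the span of the entries of $\rho$. So $\mathcal R(G,\mathbb R)$ is the span of all matrix coefficients.

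By Hahn–Banach, the continuous functionals on $\mathbb R[G]\subseteq\prod_\rho M_{n_\rho}(\mathbb R)$ are the finite linear combinations of coordinates. Hence $\lambda\mapsto\lambda\circ\eta_G$ maps $\mathbb R[G]'$ onto $\mathcal R(G,\mathbb R)$. This map is injective by density, and it is natural in $G$.

The transposes of $\Delta$, the multiplication and $\sigma$ become the pointwise product, $u\mapsto((g,h)\mapsto u(gh))$ and $u\mapsto(g\mapsto u(g^{-1}))$. This is the usual Hopf structure on $\mathcal R(G,\mathbb R)$. Now compose the equivalence (c) with the duality $W\mapsto W'$. $\blacksquare$

## Appendix. Representations separate points

This is the classical integral-operator argument of Peter and Weyl [PW].

**Proposition.** *If $G$ is a compact group and $1\ne s\in G$, then $s$ acts nontrivially in some continuous finite-dimensional real representation of $G$.*

*Proof.* Choose $f_0\in C(G,\mathbb R)$ with $f_0(1)=1$ and $f_0(s)=0$, and put $f(g)=f_0(g)f_0(g^{-1})$. The operator
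$$(Tu)(x)=\int_Gf(xy^{-1})\,u(y)\,dy$$
on $L^2(G,\mathbb R)$ has a continuous symmetric kernel. It is therefore compact and self-adjoint, and its values are continuous functions. It commutes with right translations.

By the spectral theorem, its eigenspaces for nonzero eigenvalues are finite-dimensional, and their closed span contains the range of $T$. By $(**)$, each of these eigenspaces is a continuous representation of $G$.

Suppose that $s$ acts trivially on all of them. Then $R_sTu=Tu$ for every $u$. Both sides are continuous and Haar measure has full support, so $(Tu)(s)=(Tu)(1)$. As $u$ is arbitrary, $f(sy^{-1})=f(y^{-1})$ for all $y$. Taking $y=1$ gives $0=1$, a contradiction. $\blacksquare$
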